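\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cO}{\mathcal O}
\newcommand{\CC}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\sEnd}{\mathop{\mathcal{E}\mathit{nd}}\nolimits}
\newcommand{\sHom}{\mathop{\mathcal{H}\mathit{om}}\nolimits}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\title{Uniform Irreducibility of Moduli Spaces\\ of Twisted Vector Bundles on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $S$ be a smooth complex projective surface with $p_g>0$. We show that there is a constant $B$ such that, for every Brauer class on $S$, of any order $n$, the nonempty moduli schemes of twisted sheaves of rank $n$, fixed determinant and discriminant at least $Bn^2$ are irreducible, normal and of the expected dimension. We also show that on any surface every Brauer class of order $n$ is represented by an Azumaya algebra of degree $n$ with $c_2=O(n^2)$, and is split by a smooth spectral cover in a line bundle which does not depend on the class.
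\end{abstract}

On a suitably polarized birationally ruled surface, Walter \cite{W} proved that the nonempty moduli schemes of semistable sheaves are irreducible in all ranks at once. On an arbitrary surface one has instead the theorem of Gieseker and Li \cite{GL} and O'Grady \cite{OG}, which fixes the rank and then gives irreducibility for large $c_2$. Another difference is that a surface with $p_g>0$ has an infinite Brauer group, so that it carries projective bundles which do not come from vector bundles. Lieblich \cite{L} extended the asymptotic theorem to each Brauer class separately, with a threshold which depends on the class.

In this paper we prove that a single threshold, in terms of the normalized discriminant, works for the entire Brauer group. We work over $\CC$. Let $\alpha\in\Br(S)$ have order $n\ge2$, and lift it to $H^2(S,\mu_n)$. By de Jong's theorem \cite{dJ}, the least positive rank of an $\alpha$-twisted sheaf is $n$. A torsion-free $\alpha$-twisted sheaf $E$ of rank $n$ is therefore automatically stable. It has a determinant in $\mathrm{Pic}(S)$ and a discriminant
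\[
\delta(E)=n^2\chi(\cO_S)-\chi(E,E).
\]
If $E$ is locally free, then $\sEnd E$ is an Azumaya algebra of degree $n$ and $\delta(E)=c_2(\sEnd E)$. The sheaves with determinant $L$ and discriminant $\delta$ have a projective moduli scheme $M_\alpha(L,\delta)$ (\cite{HS}, \cite{L}), of expected dimension
\[
e(\delta)=\delta-(n^2-1)\chi(\cO_S).
\]

\begin{theorem}\label{main}
Let $S$ be a smooth projective surface with $p_g>0$. There is a constant $B$, depending only on $S$, with the following property. Let $\alpha\in\Br(S)$ have order $n\ge 2$, let $L\in\mathrm{Pic}(S)$, and let $\delta\ge Bn^2$. If $M_\alpha(L,\delta)$ is nonempty, then it is an irreducible, normal local complete intersection of dimension $e(\delta)$, and its general member is locally free.
\end{theorem}

If $p_g=0$, then $\Br(S)$ is finite, and uniform irreducibility is already contained in Lieblich's theorem.

The method also applies to the least second Chern class of an Azumaya algebra in a given division algebra. Artin and de Jong \cite{AdJ} introduced this number and bounded it below by $n^2\chi(\cO_S)-h^0(nK_S)-1$. Van Bree, Gholampour, Jiang and Kool \cite{BGJK} used Donaldson theory to bound it above for $n=2$, and conditionally for $n=3$, on certain surfaces of general type. We obtain an upper bound for all $n$ and all surfaces.

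\begin{theorem}\label{small}
Let $S$ be a smooth projective surface. There are a constant $B_0$ and a line bundle $N$ on $S$ such that every $\alpha\in\Br(S)$, of any order $n\ge2$, is represented by an Azumaya algebra $\mathcal A$ of degree $n$ with $c_2(\mathcal A)\le B_0n^2$ and with $\mathcal A\otimes N$ globally generated. Moreover, $\alpha$ is split by a smooth connected surface in the total space of $N$ which is finite of degree $n$ over $S$.
\end{theorem}

An explicit $B_0$ is given in Lemma \ref{bound}. The exponent $2$ is optimal, since on a K3 surface $\chi(E,E)\le2$ forces $\delta\ge2n^2-2$. Smooth spectral covers splitting $\alpha$ were known with $N$ depending on $\alpha$ (\cite{dJ}, \cite{OP}). We make no claim that our constants are sharp, and the proofs do not cover ranks larger than the order of $\alpha$.

Call $E$ \emph{obstructed} if the traceless group $\Ext^2(E,E)_0$ is nonzero. Theorem \ref{main} follows from two propositions.

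\begin{proposition}\label{connected}
For every $S$ there is a constant $B_1$ such that $M_\alpha(L,\delta)$ is connected or empty whenever $\delta\ge B_1n^2$.
\end{proposition}

\begin{proposition}\label{obstructed}
Suppose $p_g>0$. For every $A\ge0$ there is a constant $B_2=B_2(S,A)$ such that for $\delta\ge B_2n^2$ every component of the obstructed locus in $M_\alpha(L,\delta)$ has dimension less than $e(\delta)-An^2$.
\end{proposition}

For the first we study the connected components which contain only locally free sheaves. A variant of O'Grady's elementary transformations \cite{OG} bounds their discriminant, and Reider's method \cite{R} then bounds their regularity. After that they can be joined by adding singular points, as in \cite{GL}. For the second we show that the sheaves in a large obstructed family have many twisted endomorphisms. Since the reduced norm of a division algebra has no nontrivial zero, these endomorphisms trivialize a large subfamily away from a fixed curve. This is incompatible with Mumford's theorem on $2$-forms \cite{M}.

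\section{Proof of Connectedness}

We may assume that $\Br(S)\ne0$, so $S$ is not birationally ruled. Write $K=K_S$ and $q=h^1(\cO_S)$. Fix a very ample $H$ such that $H-K$ is also very ample, and put $h=H^2$ and $\cO(1)=\cO(H)$. Then $0\le K\cdot H\le h$ and $\chi(\cO_S)\ge0$. A \emph{constant}, including the one implicit in $O(\,\cdot\,)$, never depends on $\alpha$, $n$, $L$ or $\delta$.

We refer to \cite{L} and \cite{HS} for the twisted versions of the standard facts in \cite{HL}: Quot schemes, deformation theory, Serre duality, Riemann--Roch, and Bogomolov's inequality $c_2(\sEnd V)\ge0$ for slope semistable bundles $V$. Universal families exist \'etale locally on $M(L,\delta):=M_\alpha(L,\delta)$. On a curve over an algebraically closed field $\alpha$ is trivial, and we treat twisted bundles there as ordinary ones. If $V,V'$ are semistable bundles on a smooth curve, then $\Hom(V,V')=0$ when $\mu(V')<\mu(V)$. Twisting down by points gives
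\begin{equation}\label{curve}
\hom(V,V')\le \rk V\cdot\rk V'\cdot\max\{0,\ \mu(V')-\mu(V)+1\}.
\end{equation}

\begin{lemma}\label{basic}
Let $E,F$ be torsion-free $\alpha$-twisted sheaves of rank $n$.

(i) Every nonzero map $E\to F$ is injective.

(ii) The restriction of $E$ to the geometric generic member of a general pencil in $|lH|$ is polystable, for every $l\ge1$.

(iii) If $t=H\cdot(c_1(F)-c_1(E))/n\ge0$, then $\hom(E,F)\le n^2(t+1)^2$.
\end{lemma}

\begin{proof}
All ranks are multiples of $n$, which gives (i). The generic member of the pencil is a curve over $\CC(\PP^1)$ with function field $\CC(S)$. Over the algebraic closure, the largest polystable subbundle of maximal slope is Galois invariant. It descends, so its rank is a multiple of $n$. This gives (ii). In particular $E$ and $F$ are semistable on a general $C\in|H|$. Hence
\[
\hom(E,F)\le\sum_{j\ge0}\hom(E|_C,F(-j)|_C)\le n^2\sum_{0\le j\le t/h}(t-jh+1),
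\]
which gives (iii).
\end{proof}

The same summation shows that an effective divisor $\Gamma$ of degree $d=H\cdot\Gamma$ satisfies
\begin{equation}\label{system}
\dim|\Gamma|\le \frac{d^2}{2h}+2d .
\end{equation}
Near $[E]$, the scheme $M(L,\delta)$ is cut out by $\dim\Ext^2(E,E)_0$ equations in a smooth germ with tangent space $\Ext^1(E,E)_0$. By Serre duality and (iii) we have, with $\kappa=(h+1)^2$,
\begin{equation}\label{dimension}
e(\delta)\le\dim X\le\dim\Ext^1(E,E)_0\le e(\delta)+\kappa n^2
\end{equation}
for every irreducible component $X$ through $[E]$.

We call a connected component of $M(L,\delta)$ \emph{minimal} if all its members are locally free. Its members will be called minimal too. A minimal component is the same thing as a complete connected component of the locally free locus. So if $E$ is minimal, then so are its twists by line bundles and its dual, the latter being twisted by $-\alpha$. Put
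\[
c=q+2,\qquad \beta(d)=\frac{d^2}{2h}+cnd .
\]

\begin{lemma}\label{hecke}
Let $0\to E'\to E''\to Q\to0$ be exact, with $E',E''$ locally free of rank $n$ and $Q\ne0$. Let $\Gamma$ be the divisor of $\det E'\to\det E''$, and let $d=H\cdot\Gamma$.

(i) If $E'$ is minimal, then $\chi(E',Q)\le\beta(d)$.

(ii) If $E''$ is minimal, then $-\chi(Q,E'')\le\beta(d)$.
\end{lemma}

\begin{proof}
Part (ii) is part (i) for the dual sequence, so we prove (i). As $\Ext^2(E',Q)=0$, the Quot scheme of $E''$ has a component through $[Q]$ of dimension at least $\chi(E',Q)$. The determinant maps this component to the scheme of effective divisors, whose dimension at $\Gamma$ is at most $\dim|\Gamma|+q$. By \eqref{system}, the fiber over $\Gamma$ contains an irreducible projective variety $Z\ni[Q]$ with
\[
\dim Z\ge\chi(E',Q)-\frac{d^2}{2h}-2d-q .
\]
Since $n\ge2$, it suffices to show that $\dim Z\le nd$.

The kernels parametrized by $Z$ lie in the connected component of $E'$, so they are locally free. The quotients $Q_z$ are therefore pure one-dimensional $\cO_\Gamma$-modules. A general pencil in $|H|$ defines a finite map $\Gamma\to\PP^1$, and each $Q_z$ is flat of degree $d$ over $\PP^1$. We get a morphism from $Z\times\PP^1$ to the relative Quot scheme of length $d$ quotients of $E''|_\Gamma$ over $\PP^1$.

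Over a smooth member $C_0$ of the pencil, the fiber of the target is contained in the scheme of length $d$ quotients of $E''|_{C_0}$, which has dimension $nd$. If $\dim Z>nd$, then some complete curve $Z'\subset Z$ is contracted over this point of $\PP^1$. By the rigidity lemma, the morphism on $Z'\times\PP^1$ factors through $\PP^1$. Then all points of $Z'$ define the same quotient, which is absurd.
\end{proof}

\begin{lemma}\label{bound}
Let $g$ be the genus of a smooth curve in $|(4q+11)H|$, and let $B_0=g+\chi(\cO_S)$. Every minimal $E$ satisfies $\delta(E)\le B_0n^2$.
\end{lemma}

\begin{proof}
Put $k=4q+11$, and let $C\in|kH|$ be smooth. We first show that $E|_C$ is semistable for every minimal $E$. If not, then after replacing $E$ by its dual if necessary, $E|_C$ has a quotient bundle $Q$ of rank $r\le n/2$ with $\mu(Q)<\mu(E|_C)$. Serre duality and Riemann--Roch on $C$ give
\[
-\chi(Q,E)=-\chi(E,Q\otimes K)\ge nr\,\frac{C^2-K\cdot C}{2}\ge nr\,\frac{(k^2-k)h}{2}.
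\]
By Lemma \ref{hecke}(ii) this is at most $\beta(rkh)=r^2k^2h/2+cnrkh$. Thus $(n-r)k\le(2c+1)n$. This forces $k\le4c+2=4q+10$, a contradiction.

So restriction maps a minimal component $X$ to the moduli space of semistable bundles of rank $n$ on $C$, whose dimension is at most $n^2g$. If this map is finite, then $e(\delta)\le n^2g$ and we are done.

Suppose it is not finite. Then there is a nonconstant family $\mathcal E$ of members of $X$, over a smooth complete curve $T$, whose restrictions to $C$ are all S-equivalent. For a smooth curve $C'\subset S$ put
\[
\lambda(C')=c_2(\sEnd\mathcal E)\cdot[T\times C'].
\]
Up to a positive factor, this is the degree of the determinant line bundle of the restricted family. We use the following result of Faltings (\cite{F}, \S I): if one member of such a family with fixed determinant is semistable, then $\lambda(C')=0$ if and only if all members are semistable and S-equivalent. Thus $\lambda(C)=0$, and by linearity $\lambda$ vanishes on $|lH|$ for all $l$.

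Take two nonisomorphic members $E_1,E_2$ of the family. They have the same determinant, so $\Hom(E_1,E_2)=0$ by Lemma \ref{basic}(i). Choose $l$ with $H^1(\sHom(E_1,E_2)(-l))=0$, and let $C'$ be the geometric generic member of a general pencil in $|lH|$. Then $\Hom(E_1|_{C'},E_2|_{C'})=0$. But these two restrictions are polystable by Lemma \ref{basic}(ii), and S-equivalent because $\lambda(C')=0$. Hence they are isomorphic, a contradiction.
\end{proof}

\begin{lemma}\label{regular}
There is a constant $m\ge2$ such that if $E$ and $F$ are minimal with the same determinant, then $\sHom(E,F)(j)$ is globally generated and has no higher cohomology for all $j\ge m$.
\end{lemma}

\begin{proof}
By Castelnuovo--Mumford regularity it is enough to prove the vanishing for all $j$ beyond a constant. The group $H^2$ is dual to $\Hom(F(j),E\otimes K)$, which is zero for $j\ge2$. If $H^1\neq0$, then Serre duality gives a nonsplit extension
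\[
0\to E\otimes K\to V\to F(j)\to0 .
\]
We have
\[
c_2(\sEnd V)=2\delta(E)+2\delta(F)-n^2(jH-K)^2,
\]
and by Lemma \ref{bound} this is negative for $j$ beyond a constant. Bogomolov's inequality then gives a saturated subsheaf $V'\subset V$ with $\mu_H(V')>\mu_H(V)$. It is locally free, and its rank must be $n$.

Since $\mu_H(V')>\mu_H(E\otimes K)$, the map $V'\to F(j)$ is nonzero, hence injective. Its cokernel $Q$ is nonzero because the extension does not split. Let $\Gamma$ be the divisor of this map. Its degree satisfies
\[
0<d=n\bigl(\mu_H(F(j))-\mu_H(V')\bigr)\le njh/2 .
\]
We also have an exact sequence $0\to E\otimes K\to V/V'\to Q\to0$. So $Q$ has finite colength in the cokernel of $E\otimes K\to(V/V')^{\vee\vee}$. The two parts of Lemma \ref{hecke} now give
\[
\chi(E\otimes K,Q)\le\beta(d),\qquad -\chi(F(j)\otimes K^{-1},Q)=-\chi(Q,F(j))\le\beta(d).
\]
By Riemann--Roch the left sides add up to $n(jH-2K)\cdot\Gamma$, which is at least $n(j-2)d$. Therefore
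\[
n(j-2)d\le \frac{d^2}{h}+2cnd\le\Bigl(\frac j2+2c\Bigr)nd ,
\]
and $j\le4c+4$.
\end{proof}

\paragraph{Proof of Proposition \ref{connected}.}
The subsheaves of colength one in a torsion-free sheaf $G$ are parametrized by the connected projective scheme $\PP(G)$. So as $G$ ranges over a connected component $X$ of $M(L,\delta)$, these subsheaves all lie in one connected component $\iota(X)$ of $M(L,\delta+2n)$. A component which is not minimal contains some $G$ of colength $N>0$ in $G^{\vee\vee}$, and it is then the image under $\iota^N$ of the component of $G^{\vee\vee}$. Discriminants are nonnegative, so every connected component has the form $\iota^N(X)$ with $X$ minimal.

Put $B_1=B_0+4m^2h$, and let $\delta\ge B_1n^2$. Consider two connected components of $M(L,\delta)$. By the above there are minimal sheaves $E$ and $F$ such that the first contains all the subsheaves of $E$ of finite colength and discriminant $\delta$, and the second contains all those of $F$.

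Put $P=E(-m)$. By Lemma \ref{regular} and Bertini's theorem for degeneracy loci, a general map $P\to F$ is injective, and its cokernel $Q_F$ is a twisted line bundle on a smooth connected curve in $|nmH|$. In the exact sequence
\[
\Hom(P,F(-2m)\otimes K)\to\Hom(P,Q_F(-2m)\otimes K)\to H^1((\sEnd E)(-2m)\otimes K)
\]
the left group vanishes by slopes. The right group is dual to $H^1((\sEnd E)(2m))=0$. By Serre duality, $\Ext^2(Q',P)=0$ for every subsheaf $Q'\subset Q_F(-2m)$.

Embed $Q_F(-2m)$ in $Q_F$, with colength $2m^2hn$. The integer $N=(\delta-\delta(F))/2n$ is at least $2m^2hn$. So we may choose $Q'\subset Q_F(-2m)$ of colength $N$ in $Q_F$. Its preimage $F'\subset F$ lies in the second component and is an extension
\[
0\to P\to F'\to Q'\to0\qquad\text{with }\Ext^2(Q',P)=0 .
\]
The same construction for a general map $P\to E$ gives such an extension $E'$ in the first component. The number $\chi(P,Q')=\chi(P,F')-\chi(P,P)$ is the same for both.

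Now consider the stack of pairs $(\Gamma,Q)$, where $\Gamma\in|nmH|$ is smooth and $Q$ is a twisted line bundle on $\Gamma$ with this value of $\chi(P,Q)$. It is smooth over $|nmH|$ and its nonempty fibers are connected, so it is irreducible. Over the open substack where $\Ext^2(Q,P)=0$, the spaces $\Ext^1(Q,P)$ form a vector bundle. The extensions with torsion-free middle term form an open substack of this bundle. This is an irreducible family in $M(L,\delta)$ containing $E'$ and $F'$, so the two components coincide. \qed

\section{Proof of the Main Theorem}

In this section we fix a nonzero $\omega\in H^0(K)$ and a number $A\ge0$, and constants may depend on them. A closed irreducible subvariety $Y\subset M(L,\delta)$ will be called \emph{large} if its general member is locally free and $\dim Y\ge e(\delta)-An^2$. We need two lemmas on large families. The first says that the $2$-form defined by $\omega$ is nearly nondegenerate along them.

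\begin{lemma}\label{corank}
If $E$ is a general member of a large $Y$, then the kernel of
\[
\omega\colon H^1(\sEnd E)\to H^1(\sEnd E\otimes K)
\]
has dimension $O(n^2)$.
\end{lemma}

\begin{proof}
Pulling back to a fixed blowup of $S$ changes neither this kernel, nor $e(\delta)$, nor the dimension of the family. So we may assume that the components of $\mathrm{div}(\omega)$ are smooth. The kernel is a quotient of the space of sections of $\sEnd E\otimes K$ over $\mathrm{div}(\omega)$, and $\cO_{\mathrm{div}(\omega)}$ is filtered by line bundles on the components. It is therefore enough to show that $h^0(D,\sEnd E\otimes N)=O(n^2)$ for a fixed smooth curve $D$ and a fixed line bundle $N$ on it.

Let $\mu_1,\dots,\mu_n$ be the Harder--Narasimhan slopes of $E|_D$, repeated according to rank, and let $\mu$ be their mean. Let $U\subset E|_D$ be the part with slopes greater than $\mu$, and let $Q=E|_D/U$ have rank $r$. Put
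\[
\gamma=\deg\sHom(Q,U)=\frac n2\sum_i|\mu_i-\mu| .
\]
By \eqref{curve} we have $h^0(D,\sEnd E\otimes N)\le4\gamma+O(n^2)$. So we must bound $\gamma$, and we may assume $U\neq0$.

The elementary transform $F=\ker(E\to Q)$ has
\[
\delta(F)=\delta-2\gamma-r(n-r)D^2 .
\]
The assignment $E\mapsto F$ is a morphism on a dense open subset of $Y$. By \eqref{dimension} its image has dimension at most $e(\delta)-2\gamma+O(n^2)$.

There is an exact sequence $0\to Q(-D)\to F|_D\to U\to0$, and $E(-D)$ is recovered as the kernel of $F\to U$. Thus each fiber is parametrized by points of a Quot scheme of $F|_D$ at which the tangent space is $\Hom(Q(-D),U)$. All slopes of $U$ exceed those of $Q$, so \eqref{curve} bounds the dimension of this space by $\gamma+O(n^2)$. Altogether
\[
e(\delta)-An^2\le\dim Y\le e(\delta)-\gamma+O(n^2),
\]
and $\gamma=O(n^2)$.
\end{proof}

\begin{lemma}\label{generate}
There is a constant $l$ such that if $Y$ is large and consists of obstructed sheaves, then for general $E\in Y$ the bundle $(\sEnd E)(l)$ is generated by its sections at the generic point of $S$.
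\end{lemma}

\begin{proof}
Take $E$ at a general smooth point of $Y$, and let $T\subset H^1(\sEnd E)$ be the tangent space of $Y$. By \eqref{dimension}, $T$ has codimension at most $A_1n^2$, where $A_1=A+\kappa+q$. Choose a nonzero traceless $\varphi\in H^0(\sEnd E\otimes K)$. As $E$ is general, $\varphi$ extends along $Y$, and so
\begin{equation}\label{petri}
[\varphi,\eta]=0\ \text{ in }H^1(\sEnd E\otimes K)\qquad\text{for all }\eta\in T .
\end{equation}

Let $\Lambda$ be the generic stalk of $\sEnd E$. It is a division algebra of dimension $n^2$ over $\CC(S)$. Trivialize $\cO(1)$ and $K$ at the generic point, and let $V_j\subset\Lambda$ be the $\CC(S)$-span of $H^0((\sEnd E)(j))$. Then $V_j\subset V_{j+1}$ and $V_iV_j\subset V_{i+j}$. We must find a constant $l$ with $V_l=\Lambda$.

Extend scalars to $\CC(\PP^1)$, and let $C$ be the generic member of a general pencil in $|kH|$. Put $s=C^2=k^2h$ and $\mathcal W=(\sEnd E)(C)|_C$. This bundle is geometrically semistable of slope $s\le\deg K_C$, and its generic stalk is again $\Lambda$. Consider the sequence
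\[
0\to\sEnd E\otimes K\to(\sEnd E)(C)\otimes K\to\sEnd E\otimes K_C\to0 .
\]
Its coboundary $\partial$ on sections is dual to the restriction $H^1(\sEnd E)\to H^1(\sEnd E|_C)$. For $u\in H^0(\mathcal W)$ and $\eta\in T$, formula \eqref{petri} gives
\[
\langle\partial[\varphi,u],\eta\rangle=\pm\int_C\tr\bigl(u\,[\varphi,\eta]\bigr)=0 .
\]
Hence $\partial[\varphi,u]$ lies in $T^\perp$. So the subspace $U\subset H^0(\mathcal W)$ of those $u$ for which $[\varphi,u]$ extends to the surface has codimension at most $A_1n^2$. By Riemann--Roch,
\[
\dim U\ge n^2\Bigl(\frac{s-kh}{2}-A_1\Bigr).
\]

Let $\mathcal U\subset\mathcal W$ be the subsheaf generated by $U$. Its Harder--Narasimhan slopes lie in $[0,s]$. Clifford's theorem says that $h^0\le\frac12\deg+\rk$ for semistable bundles with slope in $[0,\deg K_C]$ (\cite{BGN}, Theorem 2.1). Therefore $\dim U\le(s/2+1)\rk\mathcal U$. For a sufficiently large constant $k$ we conclude that $\rk\mathcal U\ge\frac78n^2$.

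Let $V$ be the image under $[\varphi,\,\cdot\,]$ of the generic stalk of $\mathcal U$. Then $V\subset V_{k+1}$, because $H-K$ is effective. The element $\varphi$ generates a field of degree $f\ge2$ over $\CC(S)$, whose centralizer has dimension $n^2/f$. Thus
\[
\dim V\ge\Bigl(\frac78-\frac1f\Bigr)n^2 .
\]
If $f\ge3$, this exceeds $n^2/2$. If $f=2$, then $\varphi^2$ is central and the elements of $V$ anticommute with $\varphi$. For $0\ne v\in V$ the elements of $vV$ commute with $\varphi$, so $V+vV$ has dimension at least $\frac34n^2$. In either case $V':=V_{2k+2}$ has dimension greater than $n^2/2$.

If some $x\ne0$ were orthogonal to $V'V'$ for the reduced trace form, then $xV'\subset V'^\perp$, which the dimensions forbid. So $V_{4k+4}=\Lambda$.
\end{proof}

\paragraph{Proof of Proposition \ref{obstructed} for locally free sheaves.}
Let $Y$ be large and consist of obstructed sheaves. We show that $\delta=O(n^2)$.

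Let $\mathcal V\to Y$ be the reduced affine cone parametrizing triples $(E,\varphi,\psi)$ with $E\in Y$ and $\varphi,\psi\in\Hom(E,E(l))$. It exists globally because automorphisms of $E$ act trivially on these maps. Determinants, and traces of words in $\varphi$ and $\psi$, are regular on $\mathcal V\times S$. Indeed they are defined where the sheaf is locally free, and the complement has codimension two in every fiber. In particular we have a morphism
\[
\nu\colon\mathcal V\to H^0(\cO(nl))^{\oplus2},\qquad(E,\varphi,\psi)\mapsto(\det\varphi,\det\psi).
\]
It is homogeneous, and by Lemma \ref{basic}(i) it vanishes only on the zero section. By the graded Nakayama lemma, $\mathcal V$ is finite over $Y\times H^0(\cO(nl))^{\oplus2}$. Since $Y$ is projective, \emph{the fibers of $\nu$ are projective}. By \eqref{system}, the target of $\nu$ has dimension $O(n^2)$.

Let $Y^0\subset Y$ be a dense open subset of locally free sheaves over which $\mathcal V$ is a vector bundle and Lemmas \ref{corank} and \ref{generate} apply. A matrix algebra has two generators. So there is a point $(E,\varphi,\psi)$ over $Y^0$ such that suitable words $w_1,\dots,w_{n^2}$ in $\varphi,\psi$ form a basis of $\sEnd E$ at some point of $S$. Let $W$ be an irreducible component, through this point, of the fiber of $\nu$. Its image meets $Y^0$ in dimension at least $\dim Y-O(n^2)$.

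The discriminant $\det(\tr(w_iw_j))$ defines a morphism from $W$ to the space of sections of a fixed line bundle on $S$. It is constant because $W$ is projective, and it is not zero. Let $D$ be the union of its divisor and a member of $|H|$. Choose a smooth affine variety $Z$ mapping to the part of $W$ over $Y^0$, such that $Z$ carries a family $\mathcal E$, the map $Z\to M(L,\delta)$ is unramified, and
\begin{equation}\label{lower}
\dim Z\ge e(\delta)-O(n^2).
\end{equation}
The words $w_i$ trivialize $\sEnd\mathcal E$ on $Z\times(S\setminus D)$. Therefore the class $c_2(\sEnd\mathcal E)\in CH^2(Z\times S)_{\mathbf Q}$ is pushed forward from $Z\times\widetilde D$, where $\widetilde D$ is the normalization of $D$.

We now follow Mumford \cite{M}. Since $\omega$ pulls back to zero on $\widetilde D$, the projection formula shows that the Hodge class of $c_2(\sEnd\mathcal E)$ has zero product with $\omega$. Hence its component in $H^0(Z,\Omega_Z^2)\otimes H^2(\cO_S)$ pairs to zero with $\omega$. This component is computed by the square of the Atiyah class (\cite{HL}, \S10.1). The resulting $2$-form on $Z$ is a nonzero multiple of
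\[
(\eta,\eta')\longmapsto\int_S\omega\,\tr(\mathrm{ad}\,\eta\circ\mathrm{ad}\,\eta')=2n\int_S\omega\,\tr(\eta\eta'),
\]
where $\eta,\eta'\in\Ext^1(E,E)_0$ are Kodaira--Spencer classes. Thus the tangent spaces of $Z$ are isotropic for this form on $\Ext^1(E,E)_0$.

By Serre duality and Lemma \ref{corank}, the kernel of the form has dimension $O(n^2)$. With \eqref{dimension} this gives
\[
\dim Z\le\tfrac12e(\delta)+O(n^2).
\]
Comparing with \eqref{lower}, we find that $e(\delta)$, and hence $\delta$, is at most a constant times $n^2$. \qed

\paragraph{Proof of Proposition \ref{obstructed} in general.}
Let $Y\subset M(L,\delta)$ be closed and irreducible, and suppose its general member $E$ has colength $N>0$ in $E^{\vee\vee}$. Put $\delta_0=\delta-2nN$. On a dense open subset of $Y$ the double duals form a flat family. Let $Y_0\subset M(L,\delta_0)$ be the closure of this family. The scheme of length $N$ quotients of a bundle of rank $n$ has dimension $(n+1)N$ \cite{EL}. This statement is local, so it also holds for twisted bundles. Hence
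\begin{equation}\label{hull}
\dim Y_0-e(\delta_0)\ge\dim Y-e(\delta)+(n-1)N .
\end{equation}

Suppose that $Y$ consists of obstructed sheaves and $\dim Y\ge e(\delta)-An^2$. Then $Y_0$ is large by \eqref{hull}. It consists of obstructed sheaves, because a nonzero traceless map $E\to E\otimes K$ extends to $E^{\vee\vee}$. So $\delta_0=O(n^2)$ by the previous case. Moreover \eqref{dimension} and \eqref{hull} give $(n-1)N\le(A+\kappa)n^2$. Therefore $\delta\le\delta_0+4(A+\kappa)n^2=O(n^2)$. \qed

\paragraph{Proof of Theorem \ref{main}.}
Let $B_2=B_2(S,1)$ and $B=\max\{B_1,\,B_2+4\kappa\}$. If $\delta\ge B_2n^2$, then the obstructed locus has dimension less than $e(\delta)-4$, while every component of $M(L,\delta)$ has dimension at least $e(\delta)$. So every component is generically smooth of dimension $e(\delta)$. The description preceding \eqref{dimension} shows that $M(L,\delta)$ is a local complete intersection. It is smooth in codimension one, so it is normal by Serre's criterion. For $\delta\ge Bn^2$ it is also connected by Proposition \ref{connected}, and hence irreducible.

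Finally, suppose its general member had colength $N>0$ in its double dual. Apply \eqref{hull} with $Y=M(L,\delta)$. It shows that $M(L,\delta_0)$ has dimension greater than $e(\delta_0)$, so $\delta_0<B_2n^2$. With \eqref{dimension} it also shows that $(n-1)N\le\kappa n^2$. Then $\delta<(B_2+4\kappa)n^2$, contrary to the hypothesis. \qed

\section{Existence of Small Azumaya Algebras}

The minimal sheaves supply the algebras of Theorem \ref{small}. No hypothesis on $p_g$ is needed.

\paragraph{Proof of Theorem \ref{small}.}
By de Jong's theorem some $M(L,\delta)$ is nonempty. The first paragraph of the proof of Proposition \ref{connected} then produces a minimal sheaf $E$. Put $\mathcal A=\sEnd E$ and $N=\cO(m)$. Lemma \ref{bound} gives $c_2(\mathcal A)\le B_0n^2$, and Lemma \ref{regular} shows that $\mathcal A\otimes N$ is globally generated.

Let $I$ be the scheme of pairs $(\varphi,\lambda)$, with $\varphi\in H^0(\mathcal A\otimes N)$ and $\lambda$ a point of the total space of $N$ lying over some $x\in S$, such that $\det(\lambda-\varphi(x))=0$. By global generation, $I$ is \'etale locally the product of a smooth variety with the variety of singular $n\times n$ matrices. So its singular locus has codimension $3$. The fibers of $I\to H^0(\mathcal A\otimes N)$ have dimension $2$. Hence a general fiber $\Sigma$ misses the singular locus, and it is smooth by generic smoothness.

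The surface $\Sigma$ is finite and flat of degree $n$ over $S$. The reduced characteristic polynomial of an element of a division algebra is a power of an irreducible polynomial. As $\Sigma$ is reduced, it is therefore irreducible, and $\CC(\Sigma)$ is a maximal subfield of the generic stalk of $\mathcal A$. So $\alpha$ vanishes in $\Br(\CC(\Sigma))$, and hence in $\Br(\Sigma)$. \qed

\begin{thebibliography}{BGJK}

\bibitem[AdJ]{AdJ} M. Artin and A. J. de Jong, \emph{Stable orders over surfaces}, manuscript.

\bibitem[BGN]{BGN} L. Brambila-Paz, I. Grzegorczyk and P. E. Newstead, Geography of Brill--Noether loci for small slopes, \emph{J. Algebraic Geom.} 6 (1997).

\bibitem[BGJK]{BGJK} D. van Bree, A. Gholampour, Y. Jiang and M. Kool, A virtual $\mathrm{PGL}_r$--$\mathrm{SL}_r$ correspondence for projective surfaces, arXiv:2308.02288.

\bibitem[EL]{EL} G. Ellingsrud and M. Lehn, Irreducibility of the punctual quotient scheme of a surface, \emph{Ark. Mat.} 37 (1999).

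\bibitem[F]{F} G. Faltings, Stable $G$-bundles and projective connections, \emph{J. Algebraic Geom.} 2 (1993).

\bibitem[GL]{GL} D. Gieseker and J. Li, Irreducibility of moduli of rank-2 vector bundles on algebraic surfaces, \emph{J. Differential Geom.} 40 (1994).

\bibitem[HS]{HS} N. Hoffmann and U. Stuhler, Moduli schemes of generically simple Azumaya modules, \emph{Doc. Math.} 10 (2005).

\bibitem[HL]{HL} D. Huybrechts and M. Lehn, \emph{The Geometry of Moduli Spaces of Sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[dJ]{dJ} A. J. de Jong, The period-index problem for the Brauer group of an algebraic surface, \emph{Duke Math. J.} 123 (2004).

\bibitem[L]{L} M. Lieblich, Moduli of twisted sheaves, \emph{Duke Math. J.} 138 (2007).

\bibitem[M]{M} D. Mumford, Rational equivalence of 0-cycles on surfaces, \emph{J. Math. Kyoto Univ.} 9 (1969).

\bibitem[OG]{OG} K. G. O'Grady, Moduli of vector bundles on projective surfaces: some basic results, \emph{Invent. Math.} 123 (1996).

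\bibitem[OP]{OP} M. Ojanguren and R. Parimala, Smooth finite splittings of Azumaya algebras over surfaces, preprint.

\bibitem[R]{R} I. Reider, Vector bundles of rank 2 and linear systems on algebraic surfaces, \emph{Ann. of Math.} 127 (1988).

\bibitem[W]{W} C. H. Walter, Irreducibility of moduli spaces of vector bundles on birationally ruled surfaces, in \emph{Algebraic Geometry (Catania, 1993/Barcelona, 1994)}, Dekker, 1998.

\end{thebibliography}

\end{document}
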